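# A short proof of the Lieb–Thirring inequality for the two-dimensional Pauli operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Kovařík proved a Lieb–Thirring inequality for the planar Pauli operator with flux $|\alpha|<1$, in the optimal range $\gamma\ge|\alpha|$, $\gamma>0$. We derive their theorem, including the endpoint and the stated dependence of the constants, from the classical inequality for $-\Delta$, using Cauchy's integral formula and the Cauchy–Schwarz inequality. The key step writes every state, at each energy, as an $H^1$ function plus a multiple of a truncated resonance function. The argument also shows that the resonance term in the inequality can be dropped exactly when $\gamma>|\alpha|/(1-|\alpha|)$.

## 1. Introduction

### The theorem

Identify $\mathbb R^2$ with $\mathbb C$ and put $D=\partial_1+i\partial_2$, $\bar D=\partial_1-i\partial_2$. Integrals over the plane are with respect to area, $\|\cdot\|$ is the $L^2(\mathbb R^2)$ norm, and $t_\pm=\max\{\pm t,0\}$.

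Let $h$ be a real measurable function; the magnetic field is $\Delta h$. As in [FK], we assume throughout that for some $\alpha\in(-1,1)$ and $R>0$,

$$
m^\pm:=\operatorname*{ess\,sup}_{x\in\mathbb R^2}\frac{e^{\pm h(x)}}{(1+|x|/R)^{\pm\alpha}}<\infty .
$$

We write $M=m^+m^-$, so $M\geq1$. For an integrable field, $\alpha$ is the total flux divided by $2\pi$.

Following [EV, FK], the Pauli operator $P=H^+\oplus H^-$ in $L^2(\mathbb R^2,\mathbb C^2)$ is defined by the closed form

$$
\|e^{h}D(e^{-h}\psi^+)\|^2+\|e^{-h}\bar D(e^{h}\psi^-)\|^2 .
$$

Its domain consists of all $(\psi^+,\psi^-)\in L^2$ for which this is finite, with derivatives taken in the sense of distributions. Set

$$
h_0=\lim_{\varepsilon\to0}\operatorname*{ess\,inf}_{|x|<\varepsilon}h\quad\text{if }\alpha>0,
\qquad
h_0=\lim_{\varepsilon\to0}\operatorname*{ess\,sup}_{|x|<\varepsilon}h\quad\text{if }\alpha<0 .
$$

**Theorem A** (Frank–Kovařík [FK]). *Let $\gamma\ge|\alpha|$ and $\gamma>0$. For every real $V\in L^1_{\rm loc}(\mathbb R^2)$,*

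$$
\operatorname{Tr}(P+V)_-^\gamma\le L_1\int V_-^{\gamma+1}+L_2\int e^{-2(\operatorname{sgn}\alpha)(h-h_0)}\,V_-^{\gamma+1-|\alpha|},
\tag{1}
$$

*where*

$$
L_1\le C(|\alpha|,\gamma)\,M^{2(\gamma+1)},\qquad L_2\le C(|\alpha|,\gamma)\,R^{-2|\alpha|}M^{2(\gamma-|\alpha|+2)} .
$$

### Previous work

Earlier Lieb–Thirring inequalities for the planar Pauli operator are due to Lieb, Solovej and Yngvason [LSY], Sobolev [So], and Erdős and Solovej [ES]. They allow large flux but require $\gamma\ge1$. Theorem A reaches $\gamma=|\alpha|$, and [FK] shows that its range of exponents is optimal. Baur and Kovařík [BK] later bounded the number of negative eigenvalues in terms of different norms of $V$.

To my knowledge, the proof in [FK] is the only previous proof of Theorem A. Besides the classical Lieb–Thirring inequality, it uses:

1. an angular Fourier expansion and Muckenhoupt's criterion, to compare the Pauli form with a weighted Dirichlet integral;
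2. the heat kernel bounds of Grigor'yan and Saloff-Coste, combined with Lieb's method;
3. at the endpoint, a radial/nonradial decomposition and a Dirichlet decoupling, followed by three separate eigenvalue estimates;
4. for the remaining lowest eigenvalue, a pointwise bound on the difference of two Green's functions, obtained from cancellations between Bessel functions.

### What is new

The proof below uses none of these four steps. Two elementary lemmas, each covering both spin components, give the following comparison. Here $N(T)$ is the dimension of the negative spectral subspace of $T$.

**Theorem B.** *Let $0<\alpha<1$ and $\kappa>0$, and put*

$$
\Lambda=\frac{600\,M^2}{(1-\alpha)^2},\qquad 
g_\kappa(x)=\Big((R+|x|)^{-\alpha}-(R+\kappa^{-1})^{-\alpha}\Big)_+ .
$$

*If $V\in L^1_{\rm loc}$ is real and $V_-\in L^p$ for some $1<p<\infty$, then*

$$
N(P+V+\kappa^2)\le 2\,N(-\Delta-\Lambda V_-+\kappa^2)+\mathbf 1\Big[\alpha\kappa^{2\alpha}<\Lambda\int V_-\,g_\kappa^2\Big].
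\tag{2}
$$

The last term is $1$ if the condition in brackets holds and $0$ otherwise. Integrating (2) over $\kappa$ gives the endpoint case of Theorem A directly.

There are two by-products. For $\alpha\neq0$, the powers of $M$ in $L_1$ and $L_2$ can be taken to be $M^{2(1+|\alpha|)}$ and $M^4$ for every $\gamma\ge|\alpha|$. We also determine exactly when the second term in (1) is needed (Section 6, which is not part of the proof of Theorem A).

### Tools and credit

The only eigenvalue estimate we quote is the classical nonmagnetic inequality [LT; FLW]: for each $\gamma>0$ there is $K_\gamma<\infty$ such that, in $L^2(\mathbb R^2)$,

$$
\operatorname{Tr}(-\Delta-W)_-^\gamma\le K_\gamma\int W^{1+\gamma}\qquad\text{for all }W\ge0 .
\tag{LT}
$$

We also use two textbook facts.

* **Plancherel.** If $u,Du\in L^2$, then $u\in H^1$ and $\|\nabla u\|=\|Du\|$.
* **Cauchy's formula.** If $f\in H^1$ has compact support, then $f(z)=\frac1{2\pi}\int\frac{Df(\zeta)}{z-\zeta}\,d\zeta$ for almost every $z$. This expresses that $1/(2\pi z)$ is a fundamental solution of $D$.

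The replacement of $e^{\pm h}$ by power weights in Section 2 follows [FK]; see also [FSW]. Isolating a rank-one part at the threshold is a classical idea [Si], also used in [KVW, FK]. The kernel bound proved in Lemma 1 is a special case of the Stein–Weiss inequality [SW]. Subtracting a Taylor term from a fundamental solution is a standard device in weighted elliptic theory; see [Mc].

## 2. Reduction to power weights

The antiunitary map $(\psi^+,\psi^-)\mapsto(\overline{\psi^-},\overline{\psi^+})$ commutes with $V$ and replaces $(h,\alpha,h_0)$ by $(-h,-\alpha,-h_0)$, leaving $M$ unchanged. We may therefore assume $\alpha\ge0$.

Fix a sign, corresponding to the block $H^\pm$, and put

$$
\rho(x)=(R+|x|)^{\pm\alpha},\qquad\text{so that}\qquad |D\rho|=\frac{\alpha\rho}{R+|x|}.
\tag{3}
$$

With $a=R^{\mp\alpha}/m^\mp$, the assumption on $h$ reads

$$
a\rho\le e^{\pm h}\le Ma\rho .
\tag{4}
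$$

Substitute $\psi=e^h\varphi$ for the upper sign and $\psi=e^{-h}\bar\varphi$ for the lower sign. The form of $H^\pm$ becomes $\|e^{\pm h}D\varphi\|^2$, and its domain becomes

$$
\mathcal D=\{\varphi:\ \rho\varphi\in L^2,\ \rho D\varphi\in L^2\}.
$$

Plancherel, applied to smooth cutoffs of $\varphi$, gives $\mathcal D\subset H^1_{\rm loc}$. Hence the product rule holds for $\varphi$ times a Lipschitz function.

From now on $W=V_-$, and we assume $W\in L^p$ for some $1<p<\infty$. This holds whenever the right side of (1) is finite. By the Hölder and Sobolev inequalities, $W$ is infinitesimally form bounded with respect to $-\Delta$. Since
$$\|\nabla(\rho\varphi)\|=\|D(\rho\varphi)\|\le\|\rho D\varphi\|+R^{-1}\|\rho\varphi\|,$$
(4) shows that the same is true with respect to $P$. So $P+V$ is well defined as a form sum.

For $\kappa>0$ let

$$
\mathcal E_\kappa[\varphi]=\|\rho D\varphi\|^2+\kappa^2\|\rho\varphi\|^2 .
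$$

By (4), if the form of $H^\pm+V+\kappa^2$ is negative at $\psi$, then

$$
\mathcal E_\kappa[\varphi]<M^2\int W|\rho\varphi|^2 .
\tag{5}
$$

Recall that $N(T)$ is the supremum of the dimensions of subspaces on which the form of $T$ is negative definite, and that

$$
\operatorname{Tr}T_-^\gamma=2\gamma\int_0^\infty N(T+\kappa^2)\,\kappa^{2\gamma-1}\,d\kappa .
\tag{6}
$$

**The case $\alpha=0$.** Here $\rho=1$, so (5) and Plancherel give $N(H^\pm+V+\kappa^2)\le N(-\Delta-M^2W+\kappa^2)$. By (6) and (LT), Theorem A holds with $L_1=2K_\gamma M^{2(\gamma+1)}$ and $L_2=0$.

In Sections 3–5 we assume $0<\alpha<1$.

## 3. A Hardy inequality

For compactly supported $f\in H^1$, define

$$
c(f)=0\quad\text{(upper sign)},\qquad 
c(f)=-\frac1{2\pi}\int_{|\zeta|>R}\frac{Df(\zeta)}{\zeta}\,d\zeta\quad\text{(lower sign)}.
$$

**Lemma 1.** *For either sign and every such $f$,*

$$
\|(f-c(f))\,D\rho\|\le\frac{10}{1-\alpha}\,\|\rho\, Df\| .
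$$

*Proof.* Put $F=\rho|Df|$, and let $T$ be the integral operator with kernel

$$
k(z,\zeta)=\frac{|z|^{-\alpha}\,|\zeta|^{\alpha-1}}{|z-\zeta|}.
$$

For the upper sign, $|D\rho(z)|/\rho(\zeta)\le\alpha|z|^{\alpha-1}|\zeta|^{-\alpha}$. Cauchy's formula therefore gives $|fD\rho|\le\frac{\alpha}{2\pi}T^*F$.

For the lower sign, Cauchy's formula and the identity $\frac1{z-\zeta}+\frac1\zeta=\frac{z}{\zeta(z-\zeta)}$ give

$$
f(z)-c(f)=\frac1{2\pi}\int\theta(z,\zeta)\,\frac{Df(\zeta)}{z-\zeta}\,d\zeta,
\qquad
\theta(z,\zeta)=\begin{cases}1,&|\zeta|\le R,\\ z/\zeta,&|\zeta|>R.\end{cases}
$$

In both regions $|\theta|\le2(R+|z|)/(R+|\zeta|)$. Hence

$$
|\theta(z,\zeta)|\,\frac{|D\rho(z)|}{\rho(\zeta)}\le2\alpha(R+|z|)^{-\alpha}(R+|\zeta|)^{\alpha-1}\le2\alpha|z|^{-\alpha}|\zeta|^{\alpha-1},
$$

and so $|(f-c(f))D\rho|\le\frac\alpha\pi TF$.

It remains to show that $\|T\|\le\frac{10\pi}{\alpha(1-\alpha)}$, which we do by Schur's test. The substitutions $\zeta=z\eta$ and $z=\zeta/\eta$, respectively, give

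$$
\int k(z,\zeta)\frac{d\zeta}{|\zeta|}=\frac S{|z|},\qquad 
\int k(z,\zeta)\frac{dz}{|z|}=\frac S{|\zeta|},\qquad\text{where }
S=\int\frac{|\eta|^{\alpha-2}}{|1-\eta|}\,d\eta .
$$

By Cauchy–Schwarz, $|Tv(z)|^2\le S|z|^{-1}\int k(z,\zeta)|\zeta||v(\zeta)|^2d\zeta$ for $v\in L^2$. Integrating in $z$ gives $\|T\|\le S$. Finally, splitting the integral at $|\eta|=\frac12$ and $|\eta|=2$,

$$
S\le\frac{4\pi}\alpha+24\pi+\frac{4\pi}{1-\alpha}\le\frac{10\pi}{\alpha(1-\alpha)}.\qquad\blacksquare
$$

## 4. Splitting off the resonance

**Lemma 2.** *Let $\kappa>0$. There is a linear map $\mathcal D\ni\varphi\mapsto(u,\ell)\in H^1\times\mathbb C$, with $\ell=0$ for the upper sign, such that $\rho\varphi=u+\ell g_\kappa$ and*

$$
\|\nabla u\|^2+\kappa^2\|u\|^2+\alpha\kappa^{2\alpha}|\ell|^2\le\frac{300}{(1-\alpha)^2}\,\mathcal E_\kappa[\varphi].
$$

*Proof.* Let $B=\{|x|<1/\kappa\}$ and $\chi(x)=\min\{1,(2-\kappa|x|)_+\}$. Define

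$$
f=\chi\varphi,\qquad \ell=c(f),\qquad u=\rho\varphi-\ell g_\kappa .
$$

Put $E=\|\rho D\varphi\|+\kappa\|\rho\varphi\|$. Then $E^2\le2\mathcal E_\kappa[\varphi]$, and $\|\rho Df\|\le E$ because $|D\chi|\le\kappa$.

*The coefficient.* For the lower sign, Cauchy–Schwarz in the definition of $c(f)$ gives

$$
|\ell|^2\le\frac{E^2}{4\pi^2}\int_{R<|\zeta|<2/\kappa}\frac{(2|\zeta|)^{2\alpha}}{|\zeta|^2}\,d\zeta\le\frac{4E^2}{\pi\alpha\kappa^{2\alpha}} .
\tag{7}
$$

For the upper sign this bound is trivial.

*The $L^2$ norm.* For $x\in B$ we have $g_\kappa(x)=\int_{|x|}^{1/\kappa}\alpha(R+r)^{-\alpha-1}dr$. Dropping $R$, we obtain

$$
0\le g_\kappa(x)\le\kappa^\alpha G(\kappa x),\qquad G(y)=(|y|^{-\alpha}-1)_+ .
\tag{8}
$$

Direct integration gives $\|G\|^2=\frac{\pi\alpha^2}{(1-\alpha)(2-\alpha)}$. With (7), it follows that

$$
\kappa\|u\|\le E+\kappa^\alpha|\ell|\,\|G\|\le E+\frac{2E}{\sqrt{1-\alpha}}\le\frac{3E}{1-\alpha}.
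$$

*The gradient.* For either sign, $\ell\,Dg_\kappa=\ell\,\mathbf 1_BD\rho$. Since $f=\varphi$ on $B$,

$$
Du=\rho D\varphi+\mathbf 1_{B^c}\,\varphi\, D\rho+\mathbf 1_B\,(f-c(f))\,D\rho .
$$

On $B^c$ we have $|D\rho|\le\kappa\rho$ by (3), so the first two terms together have norm at most $E$. By Lemma 1, the third has norm at most $10E/(1-\alpha)$. Plancherel now shows that $u\in H^1$ and

$$
\|\nabla u\|=\|Du\|\le\frac{11E}{1-\alpha}.
$$

By these three bounds, the left side in the lemma is at most $(121+9+2)(1-\alpha)^{-2}E^2$. Since $E^2\le2\mathcal E_\kappa[\varphi]$, the claim follows. $\blacksquare$

## 5. Proofs of the theorems

**Proof of Theorem B.** Take a subspace on which the form of $H^\pm+V+\kappa^2$ is negative definite. The corresponding functions $\varphi$ form a subspace of $\mathcal D$ of the same dimension, and its nonzero elements satisfy (5).

Combining (5) with Lemma 2 and $|\rho\varphi|^2\le2|u|^2+2|\ell|^2g_\kappa^2$, we get for every such $\varphi\neq0$

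$$
\Big(\|\nabla u\|^2+\kappa^2\|u\|^2-\Lambda\int W|u|^2\Big)+\Big(\alpha\kappa^{2\alpha}-\Lambda\int Wg_\kappa^2\Big)|\ell|^2<0 .
\tag{9}
$$

Thus $\varphi\mapsto(u,\ell)$ maps our subspace injectively onto a subspace of $H^1\times\mathbb C$ on which the form (9) is negative definite. That form is the direct sum of the form of $-\Delta-\Lambda W+\kappa^2$ and a form on $\mathbb C$. Hence

$$
N(H^-+V+\kappa^2)\le N(-\Delta-\Lambda W+\kappa^2)+\mathbf 1\Big[\alpha\kappa^{2\alpha}<\Lambda\int Wg_\kappa^2\Big].
$$

For $H^+$ we have $\ell=0$, so the same bound holds without the last term. Adding the two bounds gives (2). $\blacksquare$

**Proof of Theorem A.** Let $\kappa_*$ be the supremum of those $\kappa$ for which the indicator in (2) equals $1$, with $\kappa_*=0$ if there are none. By (2), (6) and (LT), for every $\gamma>0$,

$$
\operatorname{Tr}(P+V)_-^\gamma\le2K_\gamma\Lambda^{1+\gamma}\int W^{1+\gamma}+\kappa_*^{2\gamma}.
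\tag{10}
$$

Since $\alpha>0$, we have $e^{-h}\le m^-$ almost everywhere, and so $e^{-h_0}\le m^-$. Therefore

$$
g_\kappa\le(R+|x|)^{-\alpha}\le R^{-\alpha}m^+e^{-h}\le R^{-\alpha}Me^{-(h-h_0)} .
$$

By the definition of $\kappa_*$, this gives

$$
\kappa_*^{2\alpha}\le\frac{\Lambda M^2}{\alpha R^{2\alpha}}\int e^{-2(h-h_0)}\,W .
$$

Inserting this in (10) proves (1) at the endpoint $\gamma=\alpha$, with

$$
L_1=2K_\alpha\Lambda^{1+\alpha},\qquad L_2=\frac{\Lambda M^2}{\alpha R^{2\alpha}} .
\tag{11}
$$

For $\gamma=\alpha+\delta$ with $\delta>0$ we use the argument of Aizenman and Lieb [AL]. For $t\in\mathbb R$ and $\sigma>0$,

$$
\int_0^\infty(t+s)_-^\sigma\,s^{\delta-1}ds=b_\sigma\,t_-^{\sigma+\delta},\qquad b_\sigma=\int_0^1(1-s)^\sigma s^{\delta-1}ds .
$$

Apply the endpoint inequality to $V+s$ and integrate against $s^{\delta-1}ds$. This gives (1) with the constants (11) multiplied by $b_{1+\alpha}/b_\alpha$ and $b_1/b_\alpha$, respectively. Both ratios are at most $1$, so the constants (11) work for every $\gamma\ge\alpha$.

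They have the form $L_1=C(\alpha)M^{2(1+\alpha)}$ and $L_2=C'(\alpha)R^{-2\alpha}M^4$. Since $M\ge1$ and $\gamma\ge\alpha$, they satisfy the bounds in Theorem A. $\blacksquare$

## 6. Supplement: when the second term is needed

It is remarked in [FK] that, for fixed $\gamma>0$, the constant $C(|\alpha|,\gamma)$ can be kept bounded as $\alpha\to0$. The following consequence of (10) recovers this in a stronger form.

**Corollary C.** *Let $0<|\alpha|<1$ and $\gamma>0$. The inequality*

$$
\operatorname{Tr}(P+V)_-^\gamma\le L\int V_-^{1+\gamma}
\tag{12}
$$

*holds with a finite $L$ independent of $V$ if and only if $\gamma>|\alpha|/(1-|\alpha|)$. In that case one can take $L=C(|\alpha|,\gamma)M^{2(1+\gamma)}$, where $C(|\alpha|,\gamma)$ stays bounded as $\alpha\to0$ with $\gamma$ fixed.*

*Proof.* We may assume $\alpha>0$. Let $p=1+\gamma$ and $q=1+1/\gamma$. These are dual exponents with $p/q=\gamma$, and the condition on $\gamma$ says that $\alpha q<1$.

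*Sufficiency.* If $\alpha q<1$, then $G^2\in L^q$. By (8) and Hölder's inequality,
$$\int Wg_\kappa^2\le\kappa^{2\alpha-2/q}\|G^2\|_q\|W\|_p .$$
The definition of $\kappa_*$ then gives

$$
\kappa_*^{2\gamma}\le\big(\Lambda\alpha^{-1}\|G^2\|_q\big)^{p}\int W^p ,
$$

and (10) yields (12). Since $G(y)\le\alpha|y|^{-\alpha}\ln(1/|y|)$ for $|y|<1$, we have $\alpha^{-1}\|G^2\|_q=O(\alpha)$ as $\alpha\to0$. This proves the claim about the constant.

*Necessity.* Take the lower sign, and let $B$ and $\chi$ be as in the proof of Lemma 2. Then

$$
\mathcal E_\kappa[\chi]\le2\kappa^2\int_{|x|<2/\kappa}|x|^{-2\alpha}dx=A\kappa^{2\alpha},
$$

where $A$ depends only on $\alpha$. Put

$$
I=\int_B\rho^{2q},\qquad W=AM^2\kappa^{2\alpha}I^{-1}\rho^{2q-2}\,\mathbf 1_B .
$$

Then $\int W\rho^2\chi^2\ge M^2\mathcal E_\kappa[\chi]$. By (4), the form of $H^--W+\kappa^2$ is nonpositive at $e^{-h}\chi$, so $\inf\operatorname{spec}(P-W)\le-\kappa^2$. If (12) holds, then

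$$
\kappa^{2\gamma}\le L\int W^p=L(AM^2)^p\,\kappa^{2\alpha p}I^{-\gamma}.
$$

This says that

$$
\kappa^{2-2\alpha q}I=\int_{|y|<1}(\kappa R+|y|)^{-2\alpha q}\,dy
$$

is bounded uniformly in $\kappa$. Letting $\kappa\to0$, monotone convergence forces $\alpha q<1$. $\blacksquare$
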